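\documentclass[reqno,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\allowdisplaybreaks

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\swapnumbers \numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[The dyadic representation theorem with sharp decay]{The dyadic representation theorem with sharp decay and no cancellation assumptions}
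\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every bounded Calder\'on--Zygmund operator with a kernel of smoothness $s>0$ is an average of dyadic paraproducts and Haar shifts with coefficients $2^{-s\max(i,j)}$, provided that the dyadic system is randomly rotated and dilated. This removes the loss in the exponent and the polynomial cancellation assumption from the wavelet representation of Hyt\"onen and Lappas. We also find the exact rate of decay in their original setting. Finally, in every dimension and for every $s>0$, we bound the norm of a symmetric operator on $L^p(\R^d;X)$ linearly by the UMD constant of $X$, and that of an antisymmetric operator linearly by the norm of the Hilbert transform.
\end{abstract}

\maketitle

\section{Introduction}

The sharp weighted inequality
\begin{equation*}
  \Norm{Tf}{L^2(w)}\leq c_T[w]_{A_2}\Norm{f}{L^2(w)}
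\end{equation*}
for a general Calder\'on--Zygmund operator $T$ was proved by Hyt\"onen \cite{H}, who wrote $T$ as an average of dyadic paraproducts and Haar shifts. Formulas of this kind were known earlier for the Hilbert transform \cite{P}, the Riesz transforms \cite{PTV} and smooth odd convolution kernels on the line \cite{V}. They are now a basic tool in other settings too, such as bi-parameter analysis \cite{M}.

A shift has two parameters $(i,j)$, and one would like its coefficient in the expansion to decay as fast as the kernel allows. For a kernel with H\"older exponent $s\leq1$, the methods of \cite{GH,AMV} give the rate $2^{-s\max(i,j)}$; see Orponen \cite{O} for a converse. Further smoothness does not improve the Haar coefficients of $T$. Hyt\"onen and Lappas \cite{HL} therefore replaced the Haar functions by smooth wavelets. For $s\in\Z_+$ and $\epsilon>0$ they obtained the rate $2^{-(s-\epsilon)\max(i,j)}$, assuming that $T$ and $T^*$ preserve the space $\mathcal P_s$ of polynomials of degree less than $s$, and they left the removal of this assumption open. Di Plinio, Wick and Williams \cite{DWW} (see also \cite{DGW}) treated more general cancellation conditions in a representation of a different kind, which uses wavelets adapted to $T$ and paraproducts of higher order.

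The motivation of \cite{HL} comes from vector-valued analysis. Let $\beta_{p,X}$ be the UMD constant of a Banach space $X$, and $\hbar_{p,X}$ the norm of the Hilbert transform on $L^p(\R;X)$. General Calder\'on--Zygmund operators have bounds quadratic in $\beta_{p,X}$ \cite{F,HH}, and Lorist and van Neerven \cite{LN} recently showed that both $\hbar_{p,X}\lesssim\beta_{p,X}^2$ and $\beta_{p,X}\lesssim\hbar_{p,X}^2$ are sharp. Linear bounds are known for smooth even homogeneous multipliers \cite{GMS} and, by Pott and Stoica \cite{PS}, for symmetric operators with $d=1$, $s>\frac12$ and $T1=0$. For $s\leq\frac12$, a subquadratic bound is given in \cite{HH}. It was hoped in \cite{HL} that a faster decay would extend the result of \cite{PS} to all $d$ when $s>\frac d2$.

Our main result shows that Haar shifts do detect smoothness of every order, once the dyadic system $\D^\omega$ is rotated and dilated at random as well as translated. The definitions are given in Sections \ref{sec:prelim} and \ref{sec:expansion}.

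\begin{theorem}\label{thm:main}
Let $s>0$ be real, and let $T$ be a bounded Calder\'on--Zygmund operator of smoothness $s$ on $\R^d$. Then, for $f,g\in C^1_c(\R^d)$,
\begin{equation*}
  \pair{g}{Tf}=\Exp_\omega\Big(c\Norm{T}{CZ_s}\sum_{i,j=0}^\infty 2^{-s\max(i,j)}\pair{g}{S^{ij}_\omega f}
  +\pair{g}{\Pi_{b_\omega}f}+\pair{g}{\Pi_{b'_\omega}^*f}\Big),
\end{equation*}
where $c$ depends only on $d$ and $s$, $S^{ij}_\omega$ is a Haar shift with parameters $(i,j)$ on $\D^\omega$, and the dyadic paraproducts on $\D^\omega$ have symbols with
\begin{equation*}
  \Norm{b_\omega}{*}\leq c\Norm{T1}{\BMO},\qquad \Norm{b_\omega'}{*}\leq c\Norm{T^*1}{\BMO}.
\end{equation*}
\end{theorem}

Under the assumptions of \cite{HL} the paraproducts vanish, and we get an expansion of the same form as theirs with $\epsilon=0$. We show that the rate $2^{-s\max(i,j)}$ is optimal for $s<2d$, and that random translations alone cannot give any exponent above $2$. We do not know whether the rate is optimal for $s\geq2d$.

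If one keeps the wavelets and the translated systems $\D^\varpi$ of \cite{HL}, the cancellation assumption cannot be dropped (Remark \ref{rem:poly}), and the exact rate is as follows.

\begin{theorem}\label{thm:wavelet}
Let $T$ be as in Theorem \ref{thm:main}, and suppose that $T$ and $T^*$ map $\mathcal P_s$ into itself. Fix wavelets with regularity $u\geq s$ and cancellation $v\geq s-1$. Put $\tau_k=2^{-sk}$ if $s\notin\Z$, and $\tau_k=k2^{-sk}$ if $s\in\Z$. Then, for $f,g\in C^1_c(\R^d)$,
\begin{equation*}
  \pair{g}{Tf}=c\Norm{T}{CZ_s}\Exp_\varpi\sum_{i,j=1}^\infty\tau_{\max(i,j)}\pair{g}{S^{ij}_\varpi f},
\end{equation*}
where the $S^{ij}_\varpi$ are good wavelet shifts on $\D^\varpi$, and $c$ depends only on $d$, $s$ and the wavelets. If $u>s$ and $v>s-1$, then some such $T$ has no expansion of this form with coefficients $o(\tau_k)$.
\end{theorem}

We also settle the vector-valued problem, with no restriction on the dimension, the smoothness or $T1$.

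\begin{theorem}\label{thm:UMD}
Let $T$ be as in Theorem \ref{thm:main}, let $1<p<\infty$, and let $X$ be a UMD space. Then the operator norms on $L^p(\R^d;X)$ satisfy
\begin{equation*}
  \|T+T^*\|\leq c\Norm{T}{CZ_s}\beta_{p,X},\qquad \|T-T^*\|\leq c\Norm{T}{CZ_s}\hbar_{p,X},
\end{equation*}
where $c$ depends only on $d$, $s$ and $p$. In particular, $\|T\|\leq c\Norm{T}{CZ_s}(\beta_{p,X}+\hbar_{p,X})$.
\end{theorem}

For $d\geq2$, the two bounds are attained up to constants by $R_1^2-R_2^2$ and $R_1$, where the $R_j$ are the Riesz transforms \cite[Theorems 3.1 and 4.1]{GMS}. Thus the largest norm of a normalized Calder\'on--Zygmund operator on $L^p(\R^d;X)$ is comparable to $\beta_{p,X}+\hbar_{p,X}$. Theorem \ref{thm:UMD} turns out not to need the fast decay, because we remove the factor $2^{\max(i,j)/2}$ from the estimate for shifts in \cite{PS}. The antisymmetric bound relies on a theorem of Domelevo and Petermichl \cite{DP}.

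Section \ref{sec:prelim} contains the preliminaries. In Section \ref{sec:expansion} we expand $T$ in smooth blocks supported away from the diagonal. In Section \ref{sec:blocks} we write these as averages of Haar shifts and prove Theorem \ref{thm:main}, whose sharpness is the subject of Section \ref{sec:sharp}. Theorems \ref{thm:wavelet} and \ref{thm:UMD} are proved in Sections \ref{sec:wavelet} and \ref{sec:UMD}.

\subsection*{Notation}
The pairing $\pair{g}{f}=\int gf$ is bilinear, and $T^*$ is the transpose of $T$. We identify an integrable kernel with its operator, and $\phi\otimes\psi$ is the kernel $\phi(x)\psi(y)$. The norm $\abs{x}$ is Euclidean. A cube $Q$ has centre $z_Q$ and side length $\ell(Q)$, $tQ$ is its concentric dilate, and $\ave{f}_Q$ is the average of $f$ on $Q$. Implicit constants may depend on $d$, $s$, $p$ and the wavelets, but never on $X$.

\section{Preliminaries}\label{sec:prelim}

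\subsection{Random dyadic systems}
Let $\D^0$ be the standard system of dyadic cubes. Let $\varpi=(\varpi_j)_{j\in\Z}$ have independent components, uniformly distributed in $\{0,1\}^d$. As in \cite{H,HL},
\begin{equation*}
  \D^\varpi:=\Big\{I+\sum_{j:2^{-j}<\ell(I)}2^{-j}\varpi_j:I\in\D^0\Big\}.
\end{equation*}
Independently, choose $r\in[1,2)$ and $\rho\in O(d)$ uniformly, and put
\begin{equation*}
  \omega:=(\varpi,r,\rho),\qquad\D^\omega:=\{r\rho(I):I\in\D^\varpi\}.
\end{equation*}
The cubes of side $r2^{-n}$ form the generation $\D^\omega_n$. This generation and all finer ones are determined by the $\sigma$-algebra $\mathscr F_n$ generated by $r$, $\rho$ and $(\varpi_j)_{j>n}$.

The next lemma takes the place of good and bad cubes. It is a variant of the scale-by-scale goodness of \cite{GH}, and it also holds for $\D^\varpi$, with $r=1$.

\begin{lemma}\label{lem:cover}
Let a ball $B$ of radius $R$ and an integer $n_0$ be $\mathscr F_n$-measurable, with $R\geq r2^{-n}$ and $r2^{-n_0}\geq6dR$. Then there is a random variable $0\leq\nu\leq2$ with $\Exp[\nu|\mathscr F_n]=1$ that vanishes unless $B$ lies in one cube of $\D^\omega_{n_0}$.
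\end{lemma}

\begin{proof}
Condition on $\mathscr F_n$. In each of the $d$ directions, the hyperplanes bounding generation $n_0$ form one of $2^{n-n_0}$ equally likely residue classes of the hyperplanes bounding generation $n$. At most $3R/(r2^{-n})$ of the latter meet $B$. Hence $B$ is cut with probability at most $3dR/(r2^{-n_0})\leq\frac12$. Let $\nu$ be the indicator of the complementary event divided by its conditional probability.
\end{proof}

\subsection{Wavelet functions}
A system of wavelets with parameters $(m,u,v)$ is a real orthonormal basis $\{\psi_I^\eta\}$ of $L^2(\R^d)$, obtained from a tensor product multiresolution analysis and indexed by dyadic cubes $I$ and $\eta\in\{0,1\}^d\setminus\{0\}$, such that $\psi^\eta_I\in C^u$,
\begin{equation*}
  \supp\psi^\eta_I\subset mI,\qquad
  \abs{\partial^\alpha\psi^\eta_I}\lesssim\ell(I)^{-\abs{\alpha}}\abs{I}^{-1/2}\quad(\abs{\alpha}\leq u),
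\end{equation*}
and $\int x^\alpha\psi^\eta_I=0$ for $\abs{\alpha}\leq v$. Daubechies' construction gives such systems for all $u,v\in\N$, with a scaling function in $C^u_c$; see \cite[Chapter 3]{Meyer}. The Haar functions are denoted by $h_I^\eta$. We usually suppress $\eta$ and the summation over it.

\subsection{Shifts and paraproducts}
A \emph{wavelet shift} with parameters $(i,j)$ on a dyadic system $\D$ is an operator
\begin{equation*}
  S=\sum_{K\in\D}A_K,\qquad
  A_K=\sum_{\substack{I,J\subseteq K\\ \ell(I)=2^{-i}\ell(K),\ \ell(J)=2^{-j}\ell(K)}}a_{IJK}\,\psi_J\otimes\psi_I,\qquad
  \abs{a_{IJK}}\leq\frac{\sqrt{\abs{I}\abs{J}}}{\abs{K}}.
\end{equation*}
It is \emph{good} if $mI\cup mJ\subset K$ whenever $a_{IJK}\neq0$. A \emph{Haar shift} is defined in the same way with $h_I,h_J$ in place of $\psi_I,\psi_J$. The \emph{dyadic paraproduct} with symbol $b=(b_I)_{I\in\D}$, and the dyadic BMO norm of the symbol, are
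\begin{equation*}
  \Pi_b:=\sum_{I\in\D}b_I\,h_I\otimes\frac{1_I}{\abs{I}},\qquad
  \Norm{b}{*}^2:=\sup_{K\in\D}\frac1{\abs{K}}\sum_{I\subseteq K}\abs{b_I}^2.
\end{equation*}
The following observation justifies the rearrangements of series in Sections \ref{sec:expansion} and \ref{sec:blocks}.

\begin{lemma}\label{lem:conv}
For $Q\in\D$, let $F_Q$ be supported in $CQ\times CQ$, bounded by $\abs{Q}^{-1}$, and have integral zero in at least one variable. If $f,g\in C^1_c(\R^d)$, then $\sum_Q\abs{\pair{g}{F_Qf}}$ is bounded by a constant depending only on $f$, $g$ and $C$.
\end{lemma}

\begin{proof}
For a side length $\ell\leq1$, there are $O(\ell^{-d})$ nonzero terms, each $O(\ell^{d+1})$ by the cancellation. For $\ell>1$, there are $O(1)$ nonzero terms, each $O(\ell^{-d})$.
\end{proof}

\section{An expansion in off-diagonal blocks}\label{sec:expansion}

Write $s=s_0+\delta$ with $s_0\in\N$ and $0<\delta\leq1$. A \emph{bounded Calder\'on--Zygmund operator of smoothness $s$} is a bounded operator $T$ on $L^2(\R^d)$ such that $Tf(x)=\int\mathcal K(x,y)f(y)\ud y$ off the support of $f$, where both $\mathcal K(x,y)$ and $\mathcal K(y,x)$ satisfy
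\begin{align*}
  \abs{\partial_y^\alpha\mathcal K(x,y)}&\leq C\abs{x-y}^{-d-\abs{\alpha}},&&\abs{\alpha}\leq s_0,\\
  \abs{\partial_y^\alpha\mathcal K(x,y)-\partial_y^\alpha\mathcal K(x,y')}&\leq C\abs{y-y'}^\delta\abs{x-y}^{-d-s},&&\abs{\alpha}=s_0,
\end{align*}
for $\abs{y-y'}\leq\frac12\abs{x-y}$. We write $\Norm{T}{CZ_s}$ for the sum of the best constant $C$ and $\Norm{T}{L^2\to L^2}$. For $s\in\Z_+$ this class contains that of \cite{HL}. From now on we normalize $\Norm{T}{CZ_s}=1$.

For wavelets with $v\geq s_0$, subtracting the Taylor polynomial of $\mathcal K(x,\cdot)$ at $z_I$ gives
\begin{equation}\label{eq:decay}
  \Norm{T\psi_I}{2}\leq1,\qquad
  \abs{T\psi_I(x)}\lesssim\frac{\abs{I}^{1/2}\ell(I)^s}{\abs{x-z_I}^{d+s}}\quad\text{if }\abs{x-z_I}\geq2m\sqrt d\,\ell(I).
\end{equation}
We use the classical facts that $T1$ and $T^*1$ have BMO norm $O(1)$, that $\pair{T^*1}{\psi_I}=\int T\psi_I$, and that
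\begin{equation}\label{eq:carleson}
  \sum_{I\subseteq Q}\abs{\pair{b}{\psi_I}}^2\lesssim\Norm{b}{\BMO}^2\abs{Q}
\end{equation}
for all dyadic cubes $Q$; see \cite[Chapter 5]{Meyer} and \cite[Chapter 7]{MC}.

Fix an integer $M>s+1$, and put $\sigma:=M-1>s$.

\begin{definition}\label{def:block}
A \emph{block of depth $k\in\N$} on $Q\in\D^0$ is a function $F\in C^M(\R^d\times\R^d)$ such that
\begin{gather*}
  \supp F\subset\{(x,y):\ \abs{x-z_Q},\abs{y-z_Q}\leq C_0\ell(Q),\ \abs{x-y}\geq\ell(Q)/C_0\},\\
  \abs{\partial^\alpha F}\lesssim\abs{Q}^{-1}\big(2^k/\ell(Q)\big)^{\abs{\alpha}}\quad(\abs{\alpha}\leq M),\qquad
  \int F(x,y)\ud y=0.
\end{gather*}
It is \emph{cancellative} if also $\int F(x,y)\ud x=0$. Here $C_0\geq1$ is a sufficiently large constant depending only on $d$ and $s$.
\end{definition}

The separation from the diagonal will be essential in Section \ref{sec:blocks}. We first show that it can be achieved without destroying the cancellation.

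\begin{lemma}\label{lem:whitney}
Let $I\in\D^0$. Let $F\in C^{M+2}$ be supported in $CI\times CI$, have integral zero in each variable, and satisfy $\abs{\partial^\alpha F}\lesssim\abs{I}^{-1}\ell(I)^{-\abs{\alpha}}$ for $\abs{\alpha}\leq M+2$. Then
\begin{equation*}
  F=\sum_{\substack{Q\in\D^0:\ Q\subset C'I\\ \ell(Q)\leq\ell(I)}}\frac{\abs{Q}}{\abs{I}}F_Q\qquad\text{in }L^1,
\end{equation*}
where $F_Q$ is a cancellative block of depth $0$ on $Q$.
\end{lemma}

\begin{proof}
We may take $I=[0,1)^d$. Every $C^1$ function $\phi$ satisfies
\begin{equation*}
  \phi(y)=\operatorname{div}_y\Big((y-x)\int_0^1\phi(x+t(y-x))t^{d-1}\ud t\Big).
\end{equation*}
Apply this to $F$ in the variable $y$ with centre $x$, and then to the resulting vector field in the variable $x$ with centre $y$. We obtain $F=LW$, where
\begin{align*}
  LW&:=\sum_{a,b=1}^d\partial_{x_a}\partial_{y_b}\big[(x-y)_a(x-y)_bW\big],\\
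  W(x,y)&:=-\int_0^1\!\!\int_0^1F(z,z+t(y-z))\,t^{d-1}\tau^d\ud t\ud\tau,\qquad z=y+\tau(x-y).
\end{align*}
The function $W$ has bounded derivatives up to order $M+2$, and it vanishes unless the segment $[x,y]$ meets $CI$. Note that $L$ maps compactly supported functions to functions with integral zero in each variable.

Let $\chi\in C_c^\infty(B(0,2))$ equal $1$ on $B(0,1)$. Let $(\theta_Q)_{\ell(Q)=2^{-l}}$ be a smooth partition of unity with $\supp\theta_Q\subset2Q$ and $\abs{\partial^\alpha\theta_Q}\lesssim2^{l\abs{\alpha}}$. For $\ell(Q)=2^{-l}\leq1$, put
\begin{equation*}
  W_Q:=\big[\chi(2^l(x-y))-\chi(2^{l+1}(x-y))\big]\theta_Q(x)W.
\end{equation*}
This vanishes unless $Q\subset C'I$. On its support $\abs{x-y}\approx2^{-l}$, so $\abs{\partial^\alpha LW_Q}\lesssim2^{l\abs{\alpha}}$ for $\abs{\alpha}\leq M$. Thus $\abs{Q}^{-1}LW_Q$ is a cancellative block of depth $0$ on $Q$. Moreover, $\sum_QLW_Q=L(\chi(x-y)W)$ in $L^1$, because $L(\chi(2^l(x-y))W)$ is uniformly bounded and its support has measure $O(2^{-ld})$. The remainder $F-L(\chi(x-y)W)$ vanishes for $\abs{x-y}<1$ and is a cancellative block of depth $0$ on $I$.
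\end{proof}

The proof of the next proposition starts from the telescoping expansion of \cite{F,BCR}. As in \cite{DWW}, the image of a wavelet under $T$ is treated as a molecule.

\begin{proposition}\label{prop:expansion}
As bilinear forms on $C^1_c(\R^d)$, we have $T=T_1+T_2^*$, where each of $T_1$ and $T_2$ has the form
\begin{equation}\label{eq:expansion}
  \sum_{k=0}^\infty2^{-sk}\sum_{Q\in\D^0}F_{Q,k}+\sum_{Q\in\D^0}\gamma_QG_Q.
\end{equation}
Here $F_{Q,k}$ is a cancellative block of depth $k$ on $Q$, $G_Q$ is a block of depth $0$ on $Q$, $\gamma_Q\geq0$, and
\begin{equation}\label{eq:gamma}
  \sum_{Q\subseteq Q_0}\gamma_Q^2\abs{Q}\lesssim\Norm{b}{\BMO}^2\abs{Q_0}\qquad(Q_0\in\D^0),
\end{equation}
with $b=T^*1$ for $T_1$ and $b=T1$ for $T_2$.
\end{proposition}

\begin{proof}
Take wavelets on $\D^0$ with $u=M+2$ and $v\geq s_0$. Let $P_j$ be the orthogonal projection onto the span of the $\psi_I$ with $\ell(I)>2^{-j}$. Its kernel $p_j$ is supported where $\abs{x-y}\lesssim2^{-j}$, satisfies $\abs{\partial^\alpha_xp_j}\lesssim2^{j(d+\abs{\alpha})}$ for $\abs{\alpha}\leq M+2$, and has $\int p_j(x,y)\ud x=1$. Telescoping $P_jTP_j$ gives $T=T_1+T_2^*$ with
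\begin{equation*}
  T_1=\sum_j\sum_{\ell(I)=2^{-j}}(P_{j+1}T\psi_I)\otimes\psi_I,\qquad
  T_2=\sum_j\sum_{\ell(I)=2^{-j}}(P_jT^*\psi_I)\otimes\psi_I.
\end{equation*}
The two sums are handled in the same way, so we consider $T_1$.

Let $\Theta_I:=P_{j+1}T\psi_I$ and $\kappa_I:=\int\Theta_I=\pair{T^*1}{\psi_I}$. Translate and rescale so that $z_I=0$ and $\ell(I)=1$. By \eqref{eq:decay},
\begin{equation*}
  \abs{\partial^\alpha\Theta_I(x)}\lesssim(1+\abs{x})^{-d-s},\qquad\abs{\alpha}\leq M+2.
\end{equation*}
Choose $R$ with $\supp\psi_I\subset B(0,R/4)$. Let $\chi\in C_c^\infty(B(0,2R))$ equal $1$ on $B(0,R)$, and let $\zeta\in C_c^\infty(\{R<\abs{x}<2R\})$ have integral $1$. Put $\chi_k:=\chi(2^{-k}\cdot)$, $\zeta_k:=2^{-kd}\zeta(2^{-k}\cdot)$ and $t_k:=\int(1-\chi_k)\Theta_I=O(2^{-sk})$. Then
\begin{equation*}
  \Theta_I=\kappa_I\zeta_0+\sum_{k\geq0}\Theta_{I,k},
\end{equation*}
where
\begin{align*}
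  \Theta_{I,0}&:=\chi_0\Theta_I+(t_0-\kappa_I)\zeta_0,\\
  \Theta_{I,k}&:=(\chi_k-\chi_{k-1})\Theta_I+t_k\zeta_k-t_{k-1}\zeta_{k-1}\qquad(k\geq1).
\end{align*}
Each $\Theta_{I,k}$ has integral zero, and its derivatives up to order $M+2$ are $O(2^{-k(d+s)})$. For $k\geq1$ it is supported where $2^{k-1}R\leq\abs{x}\leq2^{k+1}R$.

We return to the original scale. Since the supports of the wavelets of one generation have bounded overlap,
\begin{equation*}
  F_{Q,k}:=2^{sk}\sum_{I\subseteq Q,\ \ell(I)=2^{-k}\ell(Q)}\Theta_{I,k}\otimes\psi_I\qquad(k\geq1)
\end{equation*}
is a cancellative block of depth $k$ on $Q$. This remains true if unimodular factors are inserted in the sum. Hence Lemma \ref{lem:conv} shows that the series over $I$ and $k$ converges absolutely.

To each $\Theta_{I,0}\otimes\psi_I$ we apply Lemma \ref{lem:whitney}. A given $Q$ receives a block, with the factor $2^{-ld}$, from boundedly many $I$ of each side length $2^l\ell(Q)$, $l\geq0$. The sum of these contributions is $F_{Q,0}$.

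Finally, the supports of $\zeta_0$ and $\psi_I$ are separated. So the terms $\kappa_I\zeta_0\otimes\psi_I$, summed over $\eta$, equal $\gamma_IG_I$, where $G_I$ is a block of depth $0$ and $\gamma_I^2=\abs{I}^{-1}\sum_\eta\abs{\kappa_I^\eta}^2$. Now \eqref{eq:gamma} follows from \eqref{eq:carleson}.
\end{proof}

\section{Blocks as averages of Haar shifts}\label{sec:blocks}

\subsection{Averaging over the dyadic systems}
Let $E^\omega_nF(x,y)$ be the average of $F$ over $I\times J$, where $I\ni x$ and $J\ni y$ belong to $\D^\omega_n$. Fix $0\leq w\in C_c^\infty(1,2)$ with $\int w=1$, and put
\begin{equation*}
  \Phi_nF:=\Exp_\omega\big[w(r)E^\omega_nF\big].
\end{equation*}
Both $E_n^\omega$ and $\Phi_n$ preserve a vanishing integral in either variable, and they enlarge supports by at most $2\sqrt d\,2^{-n}$ in each variable. Clearly
\begin{equation}\label{eq:first order}
  \Norm{F-\Phi_nF}{\infty}\lesssim2^{-n}\Norm{\nabla F}{\infty}.
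\end{equation}
Although $E^\omega_nF$ is discontinuous, its average is as smooth as $F$ away from the diagonal. The reason is that similarities act transitively on pairs of distinct points.

\begin{lemma}\label{lem:smooth}
Let $n\geq0$ and $F\in C^M$. On the region $1/(2C_0)\leq\abs{x-y}\leq4C_0$, the function $\Phi_nF$ is of class $C^M$, with norm $\lesssim\Norm{F}{C^M}$ uniformly in $n$.
\end{lemma}

\begin{proof}
Take a lattice of cubes of side $t$ with uniformly random position and orientation. Let $\Psi_tF(x,y)$ be the expected average of $F$ over the product of the cubes containing $x$ and $y$. Then
\begin{equation*}
  \Phi_nF=\int w(r)\Psi_{2^{-n}r}F\ud r,\qquad\Psi_tF(0,e_1)=\int F\ud\mu_t,
\end{equation*}
where $\mu_t$ is a probability measure supported within $O(t)$ of $(0,e_1)$.

Given $x\neq y$, put $\lambda=\abs{x-y}$ and choose $V\in O(d)$ with $Ve_1=(y-x)/\lambda$. Locally, $V$ can be chosen to depend smoothly on $(x,y)$. The similarity $z\mapsto x+\lambda Vz$ maps $0$ to $x$ and $e_1$ to $y$, and it maps the random lattice of side $t/\lambda$ to the random lattice of side $t$. After the substitution $r\mapsto\lambda r$, we get
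\begin{equation*}
  \Phi_nF(x,y)=\int\!\!\int\lambda w(\lambda r)\,F(x+\lambda Vx',x+\lambda Vy')\ud\mu_{2^{-n}r}(x',y')\ud r.
\end{equation*}
The measures no longer depend on $(x,y)$, and $r,x',y'$ range over bounded sets. We may therefore differentiate $M$ times under the integral sign.
\end{proof}

\subsection{A single block}
A \emph{step kernel of depth $n$} on $K\in\D^\omega$ is a function $A$ supported in $K\times K$, constant on products of dyadic cubes of side $2^{-n}\ell(K)$, and satisfying $\abs{A}\lesssim\abs{K}^{-1}$ and $\int A\ud y=0$. It is \emph{cancellative} if also $\int A\ud x=0$.

Fix $e\in\N$ with $2^e\geq12dC_0$. For $Q\in\D^0$, let $K^\omega(Q)$ be the cube of $\D^\omega$ of side $r2^e\ell(Q)$ that contains $z_Q$. The map $Q\mapsto K^\omega(Q)$ is boundedly many to one.

\begin{proposition}\label{prop:block}
Every block $F$ of depth $k$ on $Q$ can be written as
\begin{equation*}
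  F=\Exp_\omega\sum_{n>k}2^{-\sigma(n-k)}A_n^\omega,
\end{equation*}
where $A^\omega_n$ is a step kernel of depth $n$ on $K^\omega(Q)$, cancellative if $F$ is.
\end{proposition}

\begin{proof}
We may assume that $\ell(Q)=1$. For $n\geq0$, put
\begin{equation*}
  \Norm{F}{(n)}:=\Norm{F}{\infty}+2^{-nM}\Norm{F}{C^M}.
\end{equation*}
Then $\Norm{F}{(k)}\lesssim1$. For any function $F$, the interpolation inequality for intermediate derivatives gives $2^{-n}\Norm{\nabla F}{\infty}\lesssim\Norm{F}{(n)}$. Let
\begin{equation*}
  U:=\{(x,y):\ \abs{x-z_Q},\abs{y-z_Q}<2C_0,\ \abs{x-y}>1/(2C_0)\},
\end{equation*}
and let $a\in\Z_+$. If $F$ and $\Phi_{n+aM}F$ are supported in $U$, then \eqref{eq:first order} and Lemma \ref{lem:smooth} give
\begin{equation}\label{eq:contraction}
  \Norm{F-\Phi_{n+aM}F}{(n+a)}\leq C2^{-aM}\Norm{F}{(n)},
\end{equation}
with $C$ independent of $a$ and $n$. Fix $a$ so large that $2^a\geq C$ and $4\sqrt d\,2^{-aM}<1/(4C_0)$. Define
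\begin{equation*}
  F_0:=F,\qquad F_{l+1}:=F_l-\Phi_{n_l}F_l,\qquad n_l:=k+al+aM.
\end{equation*}
The supports grow in total by at most $4\sqrt d\,2^{-aM}$ in each variable. Hence all $F_l$, $\Phi_{n_l}F_l$ and $E^\omega_{n_l}F_l$ are supported in $U$, and they inherit the vanishing integrals of $F$. By \eqref{eq:contraction}, $\Norm{F_l}{(k+al)}\lesssim2^{-\sigma al}$. Therefore
\begin{equation*}
  F=\sum_{l\geq0}\Phi_{n_l}F_l=\Exp_\omega\sum_{l\geq0}\nu_l\,w(r)E^\omega_{n_l}F_l,
\end{equation*}
where $\nu_l$ is given by Lemma \ref{lem:cover} for $B=B(z_Q,2C_0)$, $n=n_l$ and $n_0=-e$. We could insert $\nu_l$ because $w(r)E^\omega_{n_l}F_l$ is $\mathscr F_{n_l}$-measurable. The $l$th term is $2^{-\sigma al}$ times a step kernel of depth $n=n_l+e$ on $K^\omega(Q)$, and $al=n-k-O(1)$.
\end{proof}

\subsection{The cancellative part}\label{ss:canc}
Apply Proposition \ref{prop:block} to each $F_{Q,k}$ in \eqref{eq:expansion}. Since $\sigma>s$, we have $\sum_{k<n}2^{-sk}2^{-\sigma(n-k)}\lesssim2^{-sn}$. So the first series in \eqref{eq:expansion} equals
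\begin{equation}\label{eq:steps}
  \Exp_\omega\sum_{n\geq1}2^{-sn}\sum_{K\in\D^\omega}A_{K,n},
\end{equation}
with cancellative step kernels $A_{K,n}$ of depth $n$ on $K$. Such a kernel is a linear combination of the $h_J\otimes h_I$ with $I,J\subseteq K$, $\ell(I)=2^{-i}\ell(K)$, $\ell(J)=2^{-j}\ell(K)$ and $i,j<n$. Its coefficients are $O(\sqrt{\abs{I}\abs{J}}/\abs{K})$. Summing over $n>\max(i,j)$, we see that \eqref{eq:steps} has the form $c\,\Exp_\omega\sum_{i,j}2^{-s\max(i,j)}S^{ij}_\omega$.

\subsection{The paraproduct part}\label{ss:para}
In the same way, the second series in \eqref{eq:expansion} equals
\begin{equation*}
  \Exp_\omega\sum_{n\geq1}2^{-\sigma n}\sum_{K\in\D^\omega}\tilde\gamma_KA_{K,n},\qquad
  \tilde\gamma_K:=\sum_{Q:K^\omega(Q)=K}\gamma_Q,
\end{equation*}
where the step kernels need not be cancellative. The cubes $Q$ with $K^\omega(Q)\subseteq K_0$ lie in boundedly many cubes of $\D^0$ of size comparable to $K_0$. Thus \eqref{eq:gamma} gives
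\begin{equation}\label{eq:gamma2}
  \sum_{K\subseteq K_0}\tilde\gamma_K^2\abs{K}\lesssim\Norm{b}{\BMO}^2\abs{K_0},\qquad
  \tilde\gamma_K\lesssim\Norm{b}{\BMO}\lesssim1.
\end{equation}
Let $\phi_{K,n}(y):=\tilde\gamma_K\int A_{K,n}(x,y)\ud x$. Then $\abs{\phi_{K,n}}\lesssim\tilde\gamma_K1_K$, and $\phi_{K,n}$ is a linear combination of the $h_I$ with $I\subseteq K$ and $\ell(I)>2^{-n}\ell(K)$. The difference $\tilde\gamma_KA_{K,n}-\abs{K}^{-1}1_K\otimes\phi_{K,n}$ is a cancellative step kernel, and is covered by Subsection \ref{ss:canc}. In the remaining term we expand $\phi_{K,n}$ in Haar functions and use
\begin{equation*}
  \frac{1_K}{\abs{K}}=\frac{1_I}{\abs{I}}-\sum_{I\subsetneq J\subseteq K}\ave{h_J}_Ih_J.
\end{equation*}
This gives $\Pi_{b'}^*-\sum_{I\subsetneq J}a_{IJ}h_J\otimes h_I$, where
\begin{equation*}
  b'_I=\sum_n2^{-\sigma n}\sum_{K\supseteq I}\pair{\phi_{K,n}}{h_I},\qquad
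  a_{IJ}=\ave{h_J}_I\sum_n2^{-\sigma n}\sum_{K\supseteq J}\pair{\phi_{K,n}}{h_I}.
\end{equation*}
If $\ell(I)=2^{-i}\ell(J)$, only $n>i$ contribute to $a_{IJ}$, each with at most $n$ cubes $K$. Hence
\begin{equation*}
  \abs{a_{IJ}}\lesssim\sum_{n>i}n2^{-\sigma n}\frac{\abs{I}^{1/2}}{\abs{J}^{1/2}}\lesssim2^{-si}\frac{\sqrt{\abs{I}\abs{J}}}{\abs{J}},
\end{equation*}
so these terms form Haar shifts with parameters $(i,0)$ and the required decay.

To estimate $b'$, fix $i<n$ and let $I^{(i)}$ be the $i$th ancestor of $I$. By Bessel's inequality and \eqref{eq:gamma2},
\begin{align*}
  \sum_{I\subseteq K_0}\abs{\pair{\phi_{I^{(i)},n}}{h_I}}^2
  &\leq\sum_{K\subseteq K_0}\Norm{\phi_{K,n}}{2}^2+\sum_{K_0\subsetneq K\subseteq K_0^{(i)}}\Norm{\phi_{K,n}}{\infty}^2\abs{K_0}\\
  &\lesssim n\Norm{b}{\BMO}^2\abs{K_0}.
\end{align*}
Therefore $\Norm{b'}{*}\lesssim\sum_nn^{3/2}2^{-\sigma n}\Norm{b}{\BMO}\lesssim\Norm{b}{\BMO}$.

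\subsection{Synthesis}
For each $n$, the above rearrangements involve polynomially many families of the type considered in Lemma \ref{lem:conv}, with exponentially small weights. So all series converge absolutely, uniformly in $\omega$. We have represented $T_1$ by shifts and a term $\Pi^*_{b'_\omega}$ controlled by $T^*1$. Likewise, $T_2^*$ is represented by shifts and a term $\Pi_{b_\omega}$ controlled by $T1$, since the transpose of a shift with parameters $(i,j)$ is a shift with parameters $(j,i)$. Adding the two proves Theorem \ref{thm:main}.\qed

\section{Sharpness for Haar shifts}\label{sec:sharp}

\begin{proposition}
Let $0<s<2d$ and $c_k=o(2^{-sk})$. Then Theorem \ref{thm:main} fails with $c_{\max(i,j)}$ in place of $2^{-s\max(i,j)}$.
\end{proposition}

\begin{proof}
We may assume that $c_k$ is nonnegative and nonincreasing. Fix a real $0\neq\chi\in C_c^\infty(B(0,1))$. For $\lambda=2^N$ and $\xi,\xi'\in[\lambda,2\lambda]^d$, put
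\begin{equation*}
  f_\xi:=\lambda^{-1}\partial_1(\chi e^{\mathrm i\xi\cdot x}),\qquad g_{\xi'}:=f_{\xi'}(\cdot-3e_1),\qquad
  T:=\lambda^{-s}\,\overline{g_{\xi'}}\otimes\overline{f_\xi}.
\end{equation*}
Then $\Norm{T}{CZ_s}\lesssim1$, $T1=T^*1=0$ and $\pair{g_{\xi'}}{Tf_\xi}\gtrsim\lambda^{-s}$. Write $\alpha_a(f):=\sum_{I\in\D^\omega_a}\abs{I}^{1/2}\abs{\pair{f}{h_I}}$. A cube $K$ that meets both supports has $\ell(K)\gtrsim1$, and there are boundedly many such cubes of each size. Since $c_{\max(i,j)}\leq(c_ic_j)^{1/2}$, the improved theorem would give
\begin{equation}\label{eq:lower}
  \lambda^{-s}\lesssim\Exp_\omega\sum_{n\geq-C}2^{-nd}\Big(\sum_{i\geq0}c_i^{1/2}\alpha_{i-n}(f_\xi)\Big)\Big(\sum_{j\geq0}c_j^{1/2}\alpha_{j-n}(g_{\xi'})\Big).
\end{equation}

We average this over $\xi$ and $\xi'$ independently. Fix $\omega$, and let $\tilde\xi=\rho^{-1}\xi$. Integration by parts along the edges of a cube $I\in\D^\omega$ gives
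\begin{equation*}
  \Big|\int_If_\xi\Big|\lesssim\prod_{l=1}^d\min\big(\ell(I),1,\abs{\tilde\xi_l}^{-1}\big).
\end{equation*}
The mean of the right side over $\xi$ is $\lesssim\lambda^{-d}\log^d(2+\lambda\min(\ell(I),1))$. With $a_+=\max(a,0)$, the mean of $\alpha_a(f_\xi)$ is therefore
\begin{equation*}
  \lesssim2^{-d(N-a_+)}(1+N-a_+)^d\qquad(a\leq N).
\end{equation*}
For $a>N$, the bound $\abs{\nabla f_\xi}\lesssim\lambda$ gives $\alpha_a(f_\xi)\lesssim2^{N-a}$. The same estimates hold for $g_{\xi'}$. Since $s/2<d$, each bracket in \eqref{eq:lower} has mean $o(\lambda^{-s/2})$ as $N\to\infty$, uniformly in $n$ and $\omega$. This is a contradiction.
\end{proof}

\begin{proposition}
If $s>2$, the Riesz transform $R_1$ (the Hilbert transform if $d=1$) is not of the form $c\,\Exp_\varpi\sum_{i,j}2^{-s\max(i,j)}S^{ij}_\varpi$ with Haar shifts on $\D^\varpi$.
\end{proposition}

\begin{proof}
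Suppose that it is. Then its kernel $k(x-y)$ equals
\begin{equation*}
  c\,\Exp_\varpi\sum_{i,j}2^{-s\max(i,j)}\sum_KA_K^{ij}(x,y)
\end{equation*}
almost everywhere, with absolute convergence. Take a smooth $\phi_0\geq0$ supported in $e_1+(0,2^{-n})^d$, with $\int\phi_0=2^{-2n}$, such that $\phi:=\partial_1^2\phi_0$ has $\Norm{\phi}{1}\lesssim1$. Since $\partial_1^2k(e_1)\neq0$, we have $\abs{\int\phi k}\approx2^{-2n}$ for large $n$.

Integrate the kernel identity against $\abs{B}^{-1}1_B(y)\phi(x-y)$, where $B$ is a large ball. Only cubes with $\ell(K)=2^l\geq1$ contribute, and for fixed $i,j,l$ their total contribution is $O(2^{-ld})$. If $\max(i,j)<n+l$, then $t\mapsto\int A^{ij}_K(y+t,y)\ud y$ is a linear combination of functions $\abs{I\cap(J+t)}$, where $I,J\in\D^\varpi$ have side $2^{-n}$. It is thus affine in $t_1$ on $e_1+(0,2^{-n})^d$. So in this case the cubes inside $B$ contribute nothing, and the contribution of those that cross $\partial B$ tends to zero as $B$ grows. By dominated convergence,
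\begin{equation*}
  2^{-2n}\lesssim\sum_{l\geq0}2^{-ld}\sum_{\max(i,j)\geq n+l}2^{-s\max(i,j)}\lesssim n2^{-sn},
\end{equation*}
which is false for large $n$.
\end{proof}

\section{The exact rate for smooth wavelets}\label{sec:wavelet}

As in \cite{HL}, we say that $T$ and $T^*$ map $\mathcal P_s$ into itself if $\int PT\psi=\int PT^*\psi=0$ for all $P\in\mathcal P_s$ and all $\psi\in C_c^{s_0+1}$ orthogonal to $\mathcal P_s$.

\subsection{The representation}
Let $\iota=1$ if $s\in\Z$, and $\iota=0$ otherwise. For $\ell(I)\leq\ell(J)$ and $D:=\ell(I)+\dist(I,J)+\ell(J)$, we claim that
\begin{equation}\label{eq:matrix}
  \abs{\pair{\psi_J}{T\psi_I}}\lesssim\sqrt{\abs{I}\abs{J}}\,\frac{\ell(I)^s}{D^{d+s}}\Big(1+\log\frac{D}{\ell(I)}\Big)^\iota.
\end{equation}
If $D\geq C\ell(J)$ with $C$ large, this follows from \eqref{eq:decay}. Otherwise we argue as in \cite{HL} and subtract from $\psi_J$ its Taylor polynomial $P$ of degree $s_0$ at $z_I$. We have $\abs{\psi_J-P}\lesssim\abs{J}^{-1/2}\min(t^{s_0+1},t^{s_0})$, where $t=\abs{x-z_I}/\ell(J)$. With $q=\ell(I)/\ell(J)$, the two parts of \eqref{eq:decay} give
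\begin{equation*}
  \abs{\pair{\psi_J}{T\psi_I}}\lesssim\frac{\abs{I}^{1/2}}{\abs{J}^{1/2}}\Big(q^{s_0+1}+q^s\int_q^\infty\frac{\min(t^{s_0+1},t^{s_0})}{t^s}\frac{\ud t}{t}\Big),
\end{equation*}
and \eqref{eq:matrix} follows. The same bound holds for $T^*$.

By Schur's test, the expansion
\begin{equation*}
  \pair{g}{Tf}=\Exp_\varpi\sum_{I,J\in\D^\varpi}\pair{g}{\psi_J}\pair{\psi_J}{T\psi_I}\pair{\psi_I}{f}
\end{equation*}
converges absolutely, uniformly in $\varpi$. Index the cubes by their untranslated versions in $\D^0$. A term with $\ell(I)\leq\ell(J)=2^{-n}$ is then $\mathscr F_n$-measurable, and so is a ball $B=B(z_J,CD)$ containing $mI\cup mJ$. We multiply this term by the variable $\nu$ of Lemma \ref{lem:cover}, with the largest admissible $n_0$. This does not change the expectation. When $\nu\neq0$, there is a cube $K\in\D_{n_0}^\varpi$ containing $mI\cup mJ$, and $\ell(K)\approx D$. If $\ell(I)=2^{-i}\ell(K)$ and $\ell(J)=2^{-j}\ell(K)$, then $i\geq j\geq1$, and \eqref{eq:matrix} gives
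\begin{equation*}
  \nu\abs{\pair{\psi_J}{T\psi_I}}\lesssim\tau_i\frac{\sqrt{\abs{I}\abs{J}}}{\abs{K}}.
\end{equation*}
The terms with $\ell(I)>\ell(J)$ are symmetric. Grouping all terms by $i$, $j$ and $K$ proves the first assertion of Theorem \ref{thm:wavelet}.

\subsection{Optimality}

\begin{lemma}\label{lem:test}
Let $N\in\Z_+$, $u\geq N$, $v\geq N-1$, $0<s<N$ and $\iota\in\{0,1\}$. Suppose that $T=\Exp_\varpi\sum_{i,j}c_{\max(i,j)}S^{ij}_\varpi$ with wavelet shifts and $c_k=o(k^\iota2^{-sk})$. Let $f,g\in C_c^\infty$, with $f$ orthogonal to $\mathcal P_N$, and put $g_n:=g(2^{-n}\cdot)$. Then $\pair{g_n}{Tf}=o(n^\iota2^{-sn})$ as $n\to\infty$.
\end{lemma}

\begin{proof}
We may assume that $c_k$ is nonnegative and nonincreasing, and we put $c_k=0$ for $k<0$. Taylor expansion of the function of the larger scale gives
\begin{equation*}
  \sum_{\ell(I)=2^a}\abs{I}^{1/2}\abs{\pair{f}{\psi_I}}\lesssim2^{-N\abs{a}}.
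\end{equation*}
If $\ell(J)\leq2^n$, then $\abs{J}^{1/2}\abs{\pair{g_n}{\psi_J}}\lesssim\abs{J}(2^{-n}\ell(J))^N$. If $\ell(J)>2^n$, the same quantity is $O(2^{nd})$. In both cases it vanishes unless $mJ$ meets $\supp g_n$. Hence, for $\ell(K)=2^{n+b}$,
\begin{equation*}
  \frac1{\abs{K}}\sum_{J\subseteq K}\abs{J}^{1/2}\abs{\pair{g_n}{\psi_J}}\lesssim\min(2^{Nb},2^{-db/2}).
\end{equation*}
Since $c_{\max(i,j)}\leq c_i$ and $K=I^{(i)}$, we get
\begin{equation*}
  \abs{\pair{g_n}{Tf}}\lesssim\sum_{a,b\in\Z}2^{-N\abs{a}}\min(2^{Nb},2^{-db/2})\,c_{n+b-a}.
\end{equation*}
Divide by $n^\iota2^{-sn}$. As $0<s<N$, dominated convergence applies.
\end{proof}

Now let $u>s$ and $v>s-1$, so that the lemma applies with $N=\lfloor s\rfloor+1$. Take a real $f$ as in the lemma with $\Norm{f}{2}=1$, and a real $0\neq\theta\in C_c^\infty(\{1<\abs{x}<2\})$ orthogonal to $\mathcal P_s$. If $s\in\Z$, we also require $\int x_1^s\theta=1$. Put
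\begin{equation*}
  T:=\Theta\otimes f,\qquad\Theta:=\sum_{l\geq0}2^{-l(d+s)}\theta(2^{-l}\cdot).
\end{equation*}
Since $\abs{\partial^\alpha\Theta}\lesssim(1+\abs{x})^{-d-s-\abs{\alpha}}$ and both factors are orthogonal to $\mathcal P_s$, this operator satisfies the assumptions of Theorem \ref{thm:wavelet}. We have
\begin{equation*}
  \pair{g_n}{Tf}=\sum_{l\geq0}2^{-sl}\int g(2^{l-n}x)\theta(x)\ud x.
\end{equation*}
If $s\notin\Z$, take $g=\theta$; the sum equals $2^{-sn}\Norm{\theta}{2}^2$. If $s\in\Z$, take $g=x_1^s\chi$, where $\chi\in C_c^\infty(B(0,2))$ equals $1$ on $B(0,1)$; the sum equals $(n+O(1))2^{-sn}$. In both cases Lemma \ref{lem:test} excludes coefficients $o(\tau_k)$. This completes the proof of Theorem \ref{thm:wavelet}.\qed

\begin{remark}\label{rem:poly}
Let $u\geq2$ and $v\geq1$. With $f$ and $\theta$ chosen as above for $s=1$, the operator $T=\theta\otimes f$ has a $C_c^\infty$ kernel and $T1=T^*1=0$. For $g=x_1\chi$ we have $\pair{g_n}{Tf}=2^{-n}$ when $n\geq1$. By Lemma \ref{lem:test}, $T$ has no expansion in these wavelet shifts with coefficients $o(2^{-k})$. So the analogue of Theorem \ref{thm:main} for smooth wavelets is false.
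\end{remark}

\section{Linear bounds in UMD spaces}\label{sec:UMD}

In this section $\|\cdot\|$ is the operator norm on $L^p(X)$, and $x^*\cdot x$ denotes the duality of $X^*$ and $X$. If $X$ is real, $T$ is assumed to be real. Recall that $\beta_{p,X}$ is the best bound in $L^p(X)$ for changes of sign in martingale difference sequences, and that $\beta_{p',X^*}=\beta_{p,X}$ and $\hbar_{p',X^*}=\hbar_{p,X}$; see \cite{HNVW}.

\subsection{Two model operators}
A \emph{binary tree} is a finite sequence of partitions of a set of finite measure, starting from the set itself, in which each step splits every cell $I$ into two cells $I_\pm$ of equal measure. The cells need not be cubes. Put $h_I:=\abs{I}^{-1/2}(1_{I_+}-1_{I_-})$, and for $\lambda_I\in[-1,1]$ define
\begin{equation*}
  \mathcal T_\lambda:=\sum_I\lambda_Ih_I\otimes h_I,\qquad
  \mathcal H_\lambda:=\sum_I\lambda_I(h_{I_+}\otimes h_{I_-}-h_{I_-}\otimes h_{I_+}).
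\end{equation*}
We use the theorem of Domelevo and Petermichl \cite[Theorem 2.2]{DP}: the operator $S_0:h_{I_\pm}\mapsto\pm h_{I_\mp}$ on the dyadic intervals of $[0,1)$, which annihilates $1$ and $h_{[0,1)}$, satisfies $\|S_0\|\leq c_0^{-1}\hbar_{p,X}$ with an absolute constant $c_0>\frac12$.

\begin{lemma}\label{lem:models}
On any binary tree, $\|\mathcal T_\lambda\|\leq\beta_{p,X}$ and $\|\mathcal H_\lambda\|\leq2\hbar_{p,X}$.
\end{lemma}

\begin{proof}
By convexity, we may assume that $\lambda_I=\pm1$. The first bound is the definition of $\beta_{p,X}$, for the filtration that splits one cell at a time. For the second, exchanging the labels of the two children of $I_+$ changes the signs of the terms of $I$ and $I_+$ in $\mathcal H_\lambda$, and of no others. Working down from the root, we can thus make all $\lambda_I=-1$. After identifying the tree with the first generations of dyadic intervals, $\mathcal H_\lambda$ is then $S_0$ composed with a conditional expectation.
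\end{proof}

\subsection{Shifts}
We write the symmetric and antisymmetric parts of a shift as averages of the model operators on rearranged trees. The symmetric case is in the spirit of the treatment of symmetric jump kernels by Ba\~nuelos and Bogdan \cite{BB}.

\begin{proposition}\label{prop:shift}
If $S$ is a Haar shift with parameters $(i,j)$ and $k=\max(i,j)+1$, then
\begin{equation*}
  \|S+S^*\|\lesssim k\beta_{p,X},\qquad\|S-S^*\|\lesssim k\hbar_{p,X}.
\end{equation*}
\end{proposition}

\begin{proof}
We may assume that the coefficients are real and that only finitely many are nonzero. At the cost of the factor $k$, we keep only the cubes $K$ in every $k$th generation. We may also assume that they lie in one such cube, since disjoint cubes do not interact. These generations form a tree in which each $K$ has $2^n$ children, $n=dk$. Label the children of each $K$ by the vector space $\Gamma=\mathbb F_2^n$.

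Fix $K$, and write $f(x)$ and $g(x)$ for the averages of $f\in L^p(X)$ and $g\in L^{p'}(X^*)$ on the child labelled $x$. With uniform averages over $\Gamma$,
\begin{equation*}
  \pair{g}{(A_K\pm A_K^*)f}=\abs{K}\Lambda,\qquad\Lambda:=\Exp_{x,y}\,a(x,y)\,g(x)\cdot f(y).
\end{equation*}
Here $\abs{a}\lesssim1$, $a(y,x)=\pm a(x,y)$, and all row and column sums of $a$ vanish. Put $\Delta_tf(x):=f(x)-f(x+t)$. If $t\neq0$ and $I$ is the union of the children labelled $x$ and $x+t$, split into these two, then
\begin{equation}\label{eq:haar}
  \pair{f}{h_I}=\pm(2^{-n-1}\abs{K})^{1/2}\Delta_tf(x).
\end{equation}

\emph{The symmetric case.} Using the row sums and then the substitution $x\mapsto x+t$,
\begin{align*}
  \Lambda&=-\Exp_t\Exp_x\,a(x,x+t)\,g(x)\cdot\Delta_tf(x)\\
  &=-\tfrac12\Exp_t\Exp_x\,a(x,x+t)\,\Delta_tg(x)\cdot\Delta_tf(x).
\end{align*}
Fix $t\neq0$, the same for all $K$. Choose a complete flag of subspaces of $\Gamma$ that contains $\{0,t\}$, and split each $K$ successively into the cosets of these subspaces. This refines our tree into a binary tree. By \eqref{eq:haar}, the sum over $K$ of the terms with this $t$ is a bounded multiple of $\pair{g}{\mathcal T_\lambda f}$ on that tree. Apply Lemma \ref{lem:models} and average over $t$.

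\emph{The antisymmetric case.} We claim that
\begin{equation}\label{eq:anti}
  \Lambda=\Exp_{t,z}\Exp_x\,a(x,x+z)\,\Delta_tg(x)\cdot\Delta_tf(x+z).
\end{equation}
Expand the right side into four terms. The first is $\Lambda$. The two mixed terms vanish because the row and column sums do. In the last term, the substitution $x'=x+t$ gives
\begin{equation*}
  \Exp_{x',z}\big[\Exp_xa(x,x+z)\big]\,g(x')\cdot f(x'+z).
\end{equation*}
The bracket is zero, since $x\mapsto x+z$ reverses the sign of $a(x,x+z)$. This proves \eqref{eq:anti}.

The inner average in \eqref{eq:anti} vanishes if $t=0$ or $z=0$. It also vanishes if $t=z$, as the substitution $x\mapsto x+t$ then reverses its sign. In the remaining case, the four points of a coset $x+\{0,t,z,t+z\}$ together contribute
\begin{equation*}
  2^{-n}\big[a(x,x+z)+a(x+t,x+t+z)\big]\big(\Delta_tg(x)\cdot\Delta_tf(x+z)-\Delta_tg(x+z)\cdot\Delta_tf(x)\big).
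\end{equation*}
Choose a complete flag that contains $\{0,t\}$ and $\{0,t,z,t+z\}$. By \eqref{eq:haar}, the sum over $K$ is now a bounded multiple of $\pair{g}{\mathcal H_\lambda f}$ on the resulting binary tree. Apply Lemma \ref{lem:models} and average over $t$ and $z$.
\end{proof}

\subsection{Paraproducts}
The next proof combines a randomization identity with a stopping time argument like the one in \cite{HH}.

\begin{proposition}\label{prop:para}
We have $\|\Pi_b\|+\|\Pi_b^*\|\lesssim\min(\beta_{p,X},\hbar_{p,X})\Norm{b}{*}$.
\end{proposition}

\begin{proof}
By duality it suffices to treat $\Pi_b$. We may assume that $b$ is finitely supported inside one cube and involves only one $\eta$. Split each cube first according to the sign of $h_I^\eta$, and then halve further until its children are reached. This turns $\Pi_b$ into a paraproduct on a binary tree. We normalize so that $\sum_{I\subseteq J}\abs{b_I}^2\leq\abs{J}$ for all cells $J$.

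Let $d_kg$ be the martingale differences of $g\in L^{p'}(X^*)$ on this tree, and let $\varepsilon_k$ be independent random signs. Then
\begin{equation}\label{eq:random}
  \Big(\Exp_\varepsilon\Big\|\sum_k\varepsilon_kd_kg\Big\|_{p'}^{p'}\Big)^{1/p'}\leq\min(\beta_{p,X},2\hbar_{p,X})\Norm{g}{p'}.
\end{equation}
The bound by $\beta_{p,X}$ is immediate. For the other one, which is of a known type (compare \cite{OY}), consider the binary tree on the product space that reveals $\varepsilon_k$ just before the $k$th original splitting. Let $\lambda_I=1$ on the cells that are split by a sign $\varepsilon_k$, and $\lambda_I=0$ on the others. Then $\mathcal H_\lambda g=\sum_k\varepsilon_kd_kg$, and Lemma \ref{lem:models} applies.

We define stopping cells, starting from the root. The stopping children of a stopping cell $Q$ are the maximal cells $J\subsetneq Q$ with $\sum_{J\subsetneq I\subseteq Q}\abs{b_I}^2/\abs{I}>2$. By Chebyshev's inequality, they cover at most half of $Q$. Let $\mathscr C(Q)$ consist of the cells $I\subseteq Q$ that lie in no stopping child. Then $\sum_{I\in\mathscr C(Q)}\abs{b_I}^2h_I^2\leq3$.

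Let $f_Q$ be $1_Qf$, replaced by its average on each stopping child of $Q$, and define $g_Q$ likewise. For $I\in\mathscr C(Q)$ we have $\ave{f_Q}_I=\ave{f}_I$ and $\pair{g_Q}{h_I}=\pair{g}{h_I}$. The parts of the stopping cells outside their stopping children are disjoint, so Doob's inequality gives
\begin{equation}\label{eq:sparse}
  \sum_Q\Norm{f_Q}{p}^p\leq\Norm{f}{p}^p+\sum_Q\abs{Q}\ave{\Norm{f}{X}}_Q^p\lesssim\Norm{f}{p}^p,
\end{equation}
and similarly for $g$.

Put $M_Q:=\sum_{I\in\mathscr C(Q)}\varepsilon_{k(I)}b_Ih_I$, where $k(I)$ is the step at which $I$ is split. By Khintchine's inequality, $\Exp_\varepsilon\abs{M_Q}^p\lesssim1$ pointwise. Since $h_I^2=1_I/\abs{I}$,
\begin{equation*}
  \sum_{I\in\mathscr C(Q)}b_I\pair{g}{h_I}\cdot\ave{f}_I
  =\Exp_\varepsilon\int\Big(\sum_k\varepsilon_kd_kg_Q\Big)\cdot M_Qf_Q.
\end{equation*}
By H\"older's inequality and \eqref{eq:random}, this is $\lesssim\min(\beta_{p,X},\hbar_{p,X})\Norm{g_Q}{p'}\Norm{f_Q}{p}$ in absolute value. Sum over $Q$, using H\"older's inequality and \eqref{eq:sparse}.
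\end{proof}

\subsection{Synthesis}
Theorem \ref{thm:main} extends by linearity to $f\in C^1_c\otimes X$ and $g\in C^1_c\otimes X^*$. It writes $T\pm T^*$ as an average of $c\sum_{i,j}2^{-s\max(i,j)}(S^{ij}_\omega\pm(S^{ij}_\omega)^*)$ and four paraproduct terms whose symbols have norm $O(1)$. Since
\begin{equation*}
  \sum_{i,j\geq0}(1+\max(i,j))2^{-s\max(i,j)}<\infty
\end{equation*}
for every $s>0$, Propositions \ref{prop:shift} and \ref{prop:para} prove Theorem \ref{thm:UMD}.\qed

\end{document}
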